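\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand\C{\mathbb C}
\newcommand\B{\mathbb B}
\newcommand\Ocal{\mathcal O}
\newcommand\Ascr{\mathscr A}
\newcommand\Bscr{\mathscr B}
\newcommand\Cscr{\mathscr C}
\newcommand\Hscr{\mathscr H}
\newcommand\ggot{\mathfrak g}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\newcommand\dibar{\overline\partial}
\newcommand\dist{\mathrm{dist}}
\newcommand\supp{\mathrm{supp}}
\renewcommand\Re{\mathrm{Re}\,}

\begin{document}

\begin{center}
{\bf\LARGE Uniform approximation on closed sets\\[1mm] in Stein manifolds}
\end{center}
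\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\small
\noindent{\bf Abstract}\ \
We characterize the closed sets $E$ in a Stein manifold $X$ which have a basis of Stein neighborhoods and on which every function holomorphic near $E$ is a uniform limit of functions holomorphic on $X$. No regularity of $E$ is assumed, and the result includes all closed sets in all open Riemann surfaces. We also show that uniform approximation passes from functions to maps into any complex homogeneous manifold. Finally, we prove that Arakelian's theorem holds on a closed convex set in $\C^n$ with strongly pseudoconvex boundary if and only if the set has bounded exhaustion hulls.

\smallskip
\noindent{\bf Keywords}\ \ Arakelian's theorem, Oka--Weil theorem, Stein manifold, holomorphic hull, homogeneous manifold, Riemann surface

\smallskip
\noindent{\bf MSC (2020):}\ \ 32E30, 32E20, 30E10, 32Q56}
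\end{quote}

\section{Introduction}

The purpose of this paper is to extend the Oka--Weil theorem and Arakelian's theorem to noncompact closed sets in Stein manifolds, for functions and for manifold-valued maps.

Let $E$ be a closed set in a complex manifold $X$. We write $\Ocal(E)$ for the functions holomorphic in a neighborhood of $E$, and $\Ascr(E)$ for the continuous functions on $E$ which are holomorphic in the interior $\mathring E$. When $X$ is a plane domain, Arakelian's theorem \cite{Arakelian} says that $\Ocal(X)$ is uniformly dense in $\Ascr(E)$ precisely when the complement of $E$ in the one point compactification of $X$ is connected and locally connected. The same condition governs the approximation of $\Ocal(E)$. On a general open Riemann surface this condition is necessary but not sufficient (Gauthier and Hengartner \cite{GH}), and Scheinberg \cite{Scheinberg} showed that no topological condition can replace it.

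Forstneri\v c \cite{F19} extended Arakelian's theorem to maps into compact homogeneous manifolds. He asked what happens on more general Riemann surfaces, and on closed sets in higher dimensional Stein manifolds whose interior is not relatively compact. We address both questions.

Let $X$ be a Stein manifold. For a closed set $F\subset X$ put $\|g\|_F=\sup_F|g|$. The usual $\Ocal(X)$-convex hull of $F$, and what we shall call its {\em uniform hull}, are
\[
 \wh F=\bigcup_{L\subset F\text{ compact}}\wh L,
 \qquad
 \wt F=\{x\in X: |g(x)|\le \|g\|_F\ \text{ for all } g\in\Ocal(X)\}.
\]
Clearly $\wh F\subset\wt F$, with equality for compact $F$. The uniform hull of $E$ is determined by the algebra
\[
 \Bscr(E)=\{g\in\Ocal(X):\|g\|_E<\infty\}.
\]

\begin{theorem}[Oka--Weil theorem for closed sets]\label{th:main}
The following are equivalent for a closed set $E$ in a Stein manifold $X$.
\begin{enumerate}[\rm (a)]
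\item $E$ has a basis of Stein neighborhoods, and every function in $\Ocal(E)$ is a uniform limit on $E$ of functions in $\Ocal(X)$.
\item The following three conditions hold:
\begin{enumerate}[\rm (b1)]
\item $\wt E=E$;
\item $\wt{E\cup K}\setminus E$ is relatively compact for every compact set $K\subset X$;
\item $\Bscr(E)$ separates the points of $X\setminus E$ and provides local coordinates at each of them.
\end{enumerate}
\end{enumerate}
If they hold, then $\wt{E\cup K}=\wh{E\cup K}$ for every compact set $K\subset X$.
\end{theorem}

For compact $E$, conditions (b2) and (b3) are automatic and we recover the Oka--Weil theorem and its converse. Condition (b3) is also automatic when $X$ is a bounded domain in $\C^n$. On an open Riemann surface every open subset is Stein, so (b) is necessary and sufficient for uniform approximation of $\Ocal(E)$. To our knowledge, no such criterion was known even in this case.

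The next notion comes from the work of Manne, Wold and {\O}vrelid \cite{MWO} on Carleman approximation. On an open Riemann surface it is equivalent to Arakelian's topological condition; see \cite[Sect.\ 5]{F19}.

\begin{definition}
A closed set $E\subset X$ has {\em bounded exhaustion hulls} if $\wh E=E$ and $\wh{E\cup K}\setminus E$ is relatively compact for every compact set $K\subset X$.
\end{definition}

Conditions (b1) and (b2) imply this property. It is not sufficient for approximation, even in $\C^2$ (Example \ref{ex:cover}).

We turn to maps. Let $G$ be a connected complex Lie group acting holomorphically and transitively on a complex manifold $Y$. A right invariant Riemannian distance $d_G$ on $G$ induces the complete distance
\[
 \dist_Y(y,y')=\inf\{d_G(g,1): g\in G,\ g\cdot y=y'\}
\]
on $Y$, and uniform approximation refers to this distance. It is Euclidean for $Y=G=\C^m$, and for compact $Y$ it is comparable to every Riemannian distance. Let $\Hscr(E,Y)$ denote the set of maps $E\to Y$ which, on each compact set $L\subset E$, are uniform limits of maps holomorphic near $L$. Put $\Hscr(E)=\Hscr(E,\C)$, so that $\Hscr(E)\subset \Ascr(E)$.

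\begin{theorem}\label{th:maps}
Let $E$ be a closed set in a Stein manifold $X$, let $Y$ be a complex homogeneous manifold, and let $f\colon X\to Y$ be continuous. Assume one of the following.
\begin{enumerate}[\rm (I)]
\item $E$ satisfies condition {\rm (b)} of Theorem \ref{th:main}, and $f$ is holomorphic near $E$.
\item $E$ has bounded exhaustion hulls, every function in $\Hscr(E)$ is a uniform limit on $E$ of functions in $\Ocal(X)$, and $f|_E\in\Hscr(E,Y)$.
\end{enumerate}
Then $f$ is a uniform limit on $E$ of holomorphic maps $X\to Y$ homotopic to $f$.
\end{theorem}

\begin{corollary}\label{cor:RS}
Let $E$ be a closed set in an open Riemann surface $X$ such that $\Ocal(X)$ is uniformly dense in $\Ascr(E)$. Then every continuous map from $X$ to a complex homogeneous manifold which is holomorphic in $\mathring E$ is a uniform limit on $E$ of holomorphic maps on $X$.
\end{corollary}

The corresponding results of \cite{F19} require a compact target (or $\C^m$) and bounded solution operators for $\dibar$ on $X$. Neither is needed here.

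For convex sets, the ordinary hulls suffice to decide the matter.

\begin{theorem}[Arakelian's theorem for convex sets]\label{th:convex}
Let $E\subsetneq\C^n$ be a closed convex set with nonempty interior.
\begin{enumerate}[\rm (i)]
\item $E$ satisfies the conditions of Theorem \ref{th:main} if and only if it has bounded exhaustion hulls.
\item If every function in $\Ascr(E)$ is a uniform limit of entire functions, then $E$ has bounded exhaustion hulls.
\item If $E$ has bounded exhaustion hulls and strongly pseudoconvex $\Cscr^2$ boundary, then every continuous map from $E$ to a complex homogeneous manifold which is holomorphic in $\mathring E$ is a uniform limit of entire maps.
\end{enumerate}
\end{theorem}

For instance, Arakelian's theorem holds on the Siegel half-space $\{\Re z_2\ge |z_1|^2\}$ and fails on $\{\Re z_2\ge e^{-\Re z_1}\}$, although both sets are convex and strongly pseudoconvex; see Sect.\ \ref{sec:examples}.

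Earlier results on noncompact sets in higher dimension mainly concern unions of a compact set with totally real sets. See \cite{MWO}, Magnusson and Wold \cite{MW}, who proved that bounded exhaustion hulls are necessary for Carleman approximation on such sets, and Chenoweth \cite{Chenoweth} for maps into Oka manifolds. The surveys \cite{FFW} and \cite[Sect.\ 8]{F23} describe the state of the problem. For Riemann surfaces see \cite{BG}.

Our inductions follow the scheme of Rosay and Rudin \cite{RR}, and the use of Poletsky's theorem for gluing maps is taken from \cite{F19}. The obstacle in higher dimension, as noted in \cite{F19}, is the lack of a substitute for the Cauchy kernel. We avoid kernels by applying Oka's classical lifting into polydiscs to functions in $\Bscr(E)$. The corrections are then functions of these bounded functions, so they are controlled on all of $E$. In the converse direction, the open mapping theorem yields an analogue of Roth's fusion lemma \cite{Roth}.

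We do not obtain a criterion for the approximation of $\Ascr(E)$ on arbitrary closed sets. For that class, our characterization is limited to the sets in Theorem \ref{th:convex} (iii).

\section{Preliminaries}

Throughout, $X$ is a connected Stein manifold, $bF$ is the boundary of a set $F$, and $\ggot$ is the Lie algebra of $G$. The first lemma is essentially contained in \cite{MWO,MW,Chenoweth}.

\begin{lemma}\label{lem:hulls}
Assume that $E$ has bounded exhaustion hulls.
\begin{enumerate}[\rm (i)]
\item For every compact set $K$, the set $\wh{E\cup K}$ is closed and has bounded exhaustion hulls.
\item $E$ has a basis of open neighborhoods $V$ such that $\wh L\subset V$ for every compact $L\subset V$. In particular, these neighborhoods are Stein.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a compact set $B$ whose interior contains $K$ and the closure of $\wh{E\cup K}\setminus E$. For compact $L\subset E\cup K$ we have $\wh L\cap bB\subset E$. By Rossi's local maximum principle \cite{Rossi}, $\wh L\cap B$ lies in the hull of $(L\cap B)\cup(\wh L\cap bB)$. Hence
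\begin{equation}\label{eq:hull}
 \wh{E\cup K}=E\cup \wh{K\cup(E\cap B)}.
\end{equation}
So $E'=\wh{E\cup K}$ is closed, and each of its compact subsets lies in the hull of a compact subset of $E\cup K$. Thus $\wh{E'\cup K'}=\wh{E\cup K\cup K'}$ for every compact $K'$, which gives (i).

Let $U$ be open and $\wh{E\cup K}\subset U$. One set $B$ serves in \eqref{eq:hull} for all compact subsets of a fixed compact neighborhood of $K$. By upper semicontinuity of hulls of compact sets, $K$ therefore has a compact neighborhood $K'$ with $\wh{E\cup K'}\subset U$. Now let $U\supset E$ be open, and let $B_j$ be a normal exhaustion of $X$. Starting from $K_0=\varnothing$, choose inductively a compact neighborhood $K_{j+1}$ of the hull of $K_j\cup(E\cap B_j)$ such that $\wh{E\cup K_{j+1}}\subset U$. Then $V=\bigcup_jK_j\subset U$ satisfies (ii).
\end{proof}

\begin{lemma}[Fusion]\label{lem:fusion}
Let $\mathscr F$ be either $\Ocal(U)$ for an open set $U\supset E$, or a closed subspace of the Fr\'echet space $\Cscr(E)$ containing $\Ocal(X)|_E$. Assume that for each $f\in\mathscr F$ there is $g\in\Ocal(X)$ with $\|f-g\|_E<\infty$. Then for every compact $K\subset X$ there are a constant $C$ and a compact set $L$, contained in $U$ or $E$ respectively, with the following property. If $f\in\mathscr F$ and $\|f\|_L<\epsilon$, then
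\[
 f=g+h,\qquad g\in\Ocal(X),\quad h\in\mathscr F,\quad \|g\|_K+\|h\|_E<C\epsilon.
\]
\end{lemma}

\begin{proof}
The functions in $\mathscr F$ which are bounded on $E$ form a Fr\'echet space $\mathscr F_b$ when $\|\cdot\|_E$ is added to the seminorms. The sum map $\Ocal(X)\times\mathscr F_b\to\mathscr F$ is continuous and onto, hence open. So the image of $\{\|g\|_K+\|h\|_E<1\}$ contains a set of the form $\{\|f\|_L<1/C\}$. The claim follows by scaling.
\end{proof}

The next lemma is a form of Cartan's lemma on matrices.

\begin{lemma}\label{lem:Cartan}
For $j=0,1,2$ let $\mathcal A_j$ be a uniformly closed algebra of bounded functions on a set $Z_j$, where $Z_0\subset Z_1\cap Z_2$. Assume that $\mathcal A_0=\mathcal A_1|_{Z_0}+\mathcal A_2|_{Z_0}$. Then every sufficiently small $\xi\in\mathcal A_0\otimes\ggot$ satisfies
\[
 \exp\xi=\exp\xi_2\exp\xi_1\quad\text{on }Z_0
\]
for some $\xi_j\in\mathcal A_j\otimes\ggot$ which tend to $0$ with $\xi$.
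\end{lemma}

\begin{proof}
The map $(\xi_1,\xi_2)\mapsto\log(\exp\xi_2\exp\xi_1)|_{Z_0}$ is given near the origin by a convergent power series. It is thus a holomorphic map of Banach spaces, and its differential at the origin is onto. By Graves's theorem \cite{Graves} it is open at the origin.
\end{proof}

We shall use two known results on manifold-valued maps.

\begin{theorem}[Poletsky {\cite[Theorem 3.1]{Poletsky}}]\label{th:Poletsky}
Let $Q\subset X$ be a compact set with a basis of Stein neighborhoods, and let $f$ be a continuous map from $Q$ to a complex manifold $Y$. Assume that each point of $Q$ has a neighborhood $V$ with $f|_{Q\cap\overline V}\in\Hscr(Q\cap\overline V,Y)$. Then the graph of $f$ has a basis of Stein neighborhoods in $X\times Y$.
\end{theorem}

\begin{theorem}[Grauert; see {\cite[Theorem 5.4.4, Proposition 5.6.1]{Fbook}}]\label{th:Grauert}
Let $Y$ be a complex homogeneous manifold, $L\subset X$ a compact $\Ocal(X)$-convex set, and $f\colon X\to Y$ a continuous map holomorphic near $L$. Then $f$ is homotopic to a holomorphic map through maps which are as close to $f$ on $L$ as desired.
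\end{theorem}

We call $(A_1,A_2,L,B)$ an {\em admissible configuration} if $L\subset B$ are compact $\Ocal(X)$-convex sets, $A_1\subset X$ and $A_2\subset B$ are closed, and
\[
 A_1\cap B=A_1\cap A_2\subset L,\qquad \overline{A_2\setminus A_1}\subset\mathring B.
\]

\begin{lemma}[Gluing]\label{lem:gluing}
Let $(A_1,A_2,L,B)$ be admissible, let $Y$ be homogeneous, and let $f\colon X\to Y$ be continuous with $f|_L\in\Hscr(L,Y)$. Given $\epsilon>0$ there is $\delta>0$ for which the following holds. There exist a holomorphic map $P\colon X\to Y$ and an arbitrarily small $\xi\in\Hscr(L)\otimes\ggot$ such that:
\begin{enumerate}[\rm (i)]
\item $P=\exp\xi\cdot f$ on $L$.
\item Suppose that $\alpha\colon A_1\to G$ and $\beta\colon A_2\to G$ are continuous, $\delta$-close to $1$, and satisfy $\exp\xi=\beta\alpha$ on $A_1\cap A_2$. Then there is a continuous map $f'\colon X\to Y$ with
\begin{equation}\label{eq:glued}
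 f'=\alpha\cdot f\ \text{ on }A_1,\qquad f'=\beta^{-1}\cdot P\ \text{ on }A_2,
\end{equation}
and a homotopy from $f$ to $f'$ which stays $\epsilon$-close to $f$ on $A_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{th:Poletsky}, the graph of $f|_L$ has a Stein neighborhood $\Omega\subset X\times Y$. The infinitesimal action maps $\ggot$ onto $T_yY$ at every point $(x,y)\in\Omega$. Since $\Omega$ is Stein, its kernel has a holomorphic complement in $\Omega\times\ggot$. The inverse function theorem, applied on this complement, gives a holomorphic $\ggot$-valued map $\Gamma$ near $\{(x,f(x),f(x)):x\in L\}$ with
\[
 \Gamma(x,y,y)=0,\qquad \exp\Gamma(x,y,y')\cdot y=y'.
\]
Let $f_1$ be holomorphic near $L$ and close to $f$ on $L$. Multiplying $\Gamma(x,f,f_1)$ by a cut-off function, we deform $f$ by a small homotopy to a map which equals $f_1$ near $L$. Theorem \ref{th:Grauert} then gives a homotopy $P_t$ from $P_0=f$ to a holomorphic map $P_1=P$ which stays close to $f$ on $L$. Put $\xi_t=\Gamma(x,f,P_t)$ on $L$. These maps are uniformly small, $\xi_0=0$, and $\xi=\xi_1$ belongs to $\Hscr(L)\otimes\ggot$ and satisfies (i).

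Choose a continuous function $\chi\colon X\to[0,1]$ with support in $\mathring B$ which equals $1$ on $\overline{A_2\setminus A_1}$. Set $f^\sharp(x)=P_{\chi(x)}(x)$ and
\[
 \mu(x)=\begin{cases}\alpha(x)\exp(-\xi_{\chi(x)}(x)), & x\in A_1,\\ \beta(x)^{-1}, & x\in\overline{A_2\setminus A_1},\end{cases}
\]
where $\xi_{\chi(x)}(x)$ is read as $0$ outside $B$. The two formulas agree on the overlap because $\exp\xi=\beta\alpha$ there. Thus $\mu$ is continuous and close to $1$ on $A_1\cup A_2$. Extend $\log\mu$ to a small continuous map $\eta\colon X\to\ggot$. Then $f'=\exp\eta\cdot f^\sharp$ satisfies \eqref{eq:glued}. The required homotopy is $P_{t\chi}$ followed by $\exp(t\eta)\cdot f^\sharp$.
\end{proof}

\section{A splitting lemma on closed sets}

The following lemma replaces the Cauchy kernel. A $G$-valued map is of class $\Ascr$ on a closed set if it is continuous there and holomorphic in the interior.

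\begin{lemma}\label{lem:splitting}
Assume that $E$ satisfies condition {\rm (b)} of Theorem \ref{th:main}. Let $K\subset X$ be compact, $E'=\wt{E\cup K}$, and let $U$ be an open neighborhood of $E$. Then there is an admissible configuration $(A_1,A_2,L,B)$ with
\[
 E\subset\mathring A_1,\qquad E'\setminus E\subset\mathring A_2,\qquad A_1\cup L\subset U,
\]
which has the following property. Every map $\gamma\colon L\to G$ of class $\Ascr$ sufficiently close to $1$ splits as
\[
 \gamma=\beta\alpha\quad\text{on }A_1\cap A_2,
\]
where $\alpha\colon A_1\to G$ and $\beta\colon A_2\to G$ are of class $\Ascr$ and tend uniformly to $1$ as $\gamma$ does.
\end{lemma}

\begin{proof}
For vectors, $|\cdot|$ denotes the maximum norm in this proof.

\smallskip\noindent{\em Choice of the sets.}
By (b2) there is a compact $\Ocal(X)$-convex set $B$ whose interior contains the closure of $E'\setminus E$. In particular, all functions in $\Bscr(E)$ are bounded on $E'$.

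By (b1), each point of the compact set $B\setminus U$ admits a function in $\Bscr(E)$ of modulus $>3$ at that point and of norm $<1$ on $E$. Hence there is $a=(a_1,\dots,a_k)\in\Bscr(E)^k$ such that
\[
 \|a\|_E<1,\qquad L:=\{x\in B:|a(x)|\le3\}\subset U.
\]
The set $L$ is $\Ocal(X)$-convex. The compact set $T=\{x\in B:|a(x)|\ge1\}$ is disjoint from $E$, so $T\cap bB$ is disjoint from $E'$. By the definition of $E'$ we can find $c\in\Bscr(E)^l$ such that
\begin{equation}\label{eq:c}
 \|c\|_{E'}<\tfrac12,\qquad |c|>1\ \text{ on }T\cap bB.
\end{equation}
By (b3) and compactness, finitely many functions in $\Bscr(E)$ define an injective immersion near $T$. We append small multiples of them to $c$. Then \eqref{eq:c} still holds, and $c$ is an injective immersion near $T$.

Take a closed neighborhood $U'\subset U$ of $E\cup L$ and put
\[
 A_1=\{x\in U':|a|\le1,\ |c|\le\tfrac12\},\qquad A_2=\{x\in B:|c|\le\tfrac12\}.
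\]
Then $A_1\cap B=A_1\cap A_2\subset L$. Also $\overline{A_2\setminus A_1}\subset T\cap\{|c|\le\frac12\}$, which lies in $\mathring B$ by \eqref{eq:c}. So the configuration is admissible and has the stated inclusions.

\smallskip\noindent{\em Removing the inequalities on $a_1,\dots,a_k$ one at a time.}
Fix numbers $1=s_0>s_1>\dots>s_k>\frac12$ and put
\[
 \Pi_j(s)=\{x\in B:\ |c(x)|<s,\ \ |a_i(x)|<3s\text{ for all }i>j\}.
\]
Thus $\Pi_0(s_0)\subset L$ and $A_2\subset\Pi_k(s_k)$. Starting from $\gamma_0=\gamma$, we construct continuous maps $\gamma_j\colon\Pi_j(s_j)\to G$ which are holomorphic in $\mathring B$ and tend uniformly to $1$ with $\gamma$.

Suppose that $\gamma_{j-1}$ is given. Let $g=(c,a_{j+1},\dots,a_k)$, and let $D_s$ be the polydisc with radius $s$ in the variables corresponding to $c$ and radius $3s$ in the others. Consider the Stein domain
\[
 Z=D_{s_{j-1}}\times\{\zeta\in\C:1<|\zeta|<3s_{j-1}\}
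\]
and the set $W=\{x\in B:(g(x),a_j(x))\in Z\}$. We have $W\subset T\cap\Pi_{j-1}(s_{j-1})$, and $W$ misses $bB$ by \eqref{eq:c}. So $W$ is open in $X$, and $(g,a_j)\colon W\to Z$ is an injective immersion. This map is proper since $B$ is compact. It therefore embeds $W$ as a closed complex submanifold of $Z$.

By Cartan's extension theorem there is a holomorphic map $\Xi\colon Z\to\ggot$ with
\[
 \Xi\circ(g,a_j)=\log\gamma_{j-1}\quad\text{on }W.
\]
By the open mapping theorem, we may assume that $\Xi$ tends to $0$ uniformly on compacts in $Z$ as $\gamma\to1$. In particular, $\Xi$ is small on $Z_0=Z_1\cap Z_2$, where
\[
 Z_1=D_{s_j}\times\{|\zeta|<3s_j\},\qquad Z_2=D_{s_j}\times\{|\zeta|>\tfrac54\}.
\]
The Laurent decomposition in $\zeta$ shows that $H^\infty(Z_0)=H^\infty(Z_1)+H^\infty(Z_2)$. Lemma \ref{lem:Cartan} gives small bounded holomorphic maps $\Xi_1$ on $Z_1$ and $\Xi_2$ on $Z_2$ with $\exp\Xi=\exp\Xi_2\exp\Xi_1$ on $Z_0$. Put
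\[
 \alpha_j=\exp\Xi_1(g,a_j).
\]
This map is holomorphic and uniformly close to $1$ on the whole open set $\{x\in X:(g(x),a_j(x))\in Z_1\}$, which contains $A_1$ and $\Pi_{j-1}(s_j)$. Now define
\[
 \gamma_j=\begin{cases}
 \gamma_{j-1}\alpha_j^{-1}&\text{on }\Pi_j(s_j)\cap\{|a_j|<3s_j\}=\Pi_{j-1}(s_j),\\
 \exp\Xi_2(g,a_j)&\text{on }\Pi_j(s_j)\cap\{|a_j|>\frac54\}.
 \end{cases}
\]
The two sets cover $\Pi_j(s_j)$. Their intersection lies in $W$, and the two formulas agree there. This completes the step.

Finally, set $\beta=\gamma_k$ and $\alpha=\alpha_k\cdots\alpha_1$. On $A_1\cap A_2\subset\Pi_0(s_k)$ we have $\beta=\gamma\alpha_1^{-1}\cdots\alpha_k^{-1}$, that is, $\gamma=\beta\alpha$.
\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:maps}}

\begin{proof}[Proof of Theorem \ref{th:maps}]
Let $K_i$ be a normal exhaustion of $X$ by compact sets. Put $E_0=E$, and for $i\ge1$ let
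\[
 E_i=\wt{E\cup K_i}\ \text{ in case (I)},\qquad E_i=\wh{E\cup K_i}\ \text{ in case (II)}.
\]
These are increasing closed sets whose interiors exhaust $X$, and each $E_i\setminus E$ is relatively compact. Fix $\epsilon>0$ and put $f_0=f$. We construct continuous maps $f_i\colon X\to Y$ such that:
\begin{itemize}
\item $f_i$ is holomorphic near $E_i$ in case (I), and $f_i|_{E_i}\in\Hscr(E_i,Y)$ in case (II);
\item $f_i$ is joined to $f_{i+1}$ by a homotopy which is $2^{-i-1}\epsilon$-close to $f_i$ on $E_i$.
\end{itemize}
Since $\dist_Y$ is complete, the $f_i$ then converge locally uniformly to a holomorphic map within distance $\epsilon$ of $f$ on $E$. The homotopies concatenate to a homotopy from $f$ to this map.

\smallskip\noindent{\em The induction step in case {\rm (I)}.}
The set $E_i$ satisfies (b), because $\Bscr(E_i)=\Bscr(E)$ and $\wt{E_i\cup K}=\wt{E\cup K_i\cup K}$ for compact $K$. Apply Lemma \ref{lem:splitting} to $E_i$, $K_{i+1}$, and an open set $U\supset E_i$ on which $f_i$ is holomorphic. Lemma \ref{lem:gluing} provides $P$ and $\xi$, and Lemma \ref{lem:splitting} splits $\exp\xi=\beta\alpha$. The resulting map $f_{i+1}=f'$ is holomorphic on $\mathring A_1\cup\mathring A_2\supset E_{i+1}$ by \eqref{eq:glued}.

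\smallskip\noindent{\em The induction step in case {\rm (II)}.}
By Lemma \ref{lem:hulls}, $E_i$ and $E_{i+1}$ have bounded exhaustion hulls. A function in $\Hscr(E_i)$ differs from some $g\in\Ocal(X)$ by a function bounded on $E$, hence bounded on $E_i$. We may therefore apply Lemma \ref{lem:fusion} to $\Hscr(E_i)$ and the compact set $K=\overline{E_{i+1}\setminus E_i}$. Choose a compact $\Ocal(X)$-convex set $B$ whose interior contains $K$ and the compact set given by that lemma. Put
\[
 L=E_i\cap B,\qquad L'=E_{i+1}\cap B=K\cup L.
\]
Both sets are $\Ocal(X)$-convex, and $(E_i,L',L,B)$ is admissible. For some constant $C$, every $u\in\Ocal(X)$ with $\|u\|_L<\eta$ decomposes as
\begin{equation}\label{eq:fusion}
 u=g+h,\qquad g,h\in\Ocal(X),\qquad \|g\|_{L'}+\|h\|_{E_i}<C\eta.
\end{equation}
Here $h=u-g$, and $g$ is estimated on $L$ by means of this identity.

Let $\Hscr_b(E_i)$ be the Banach algebra of bounded functions in $\Hscr(E_i)$. By the Oka--Weil theorem, $\Ocal(X)$ is dense in $\Hscr(L)$. So every element of $\Hscr(L)$ is the sum of a series of functions in $\Ocal(X)$ with summable norms on $L$. Applying \eqref{eq:fusion} to each term gives
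\[
 \Hscr(L)=\Hscr_b(E_i)|_L+\Hscr(L')|_L.
\]
Take $P$ and $\xi$ from Lemma \ref{lem:gluing}. By Lemma \ref{lem:Cartan}, $\exp\xi=\beta\alpha$ on $L$ with $\alpha\in\Hscr(E_i,G)$ and $\beta\in\Hscr(L',G)$ uniformly close to $1$. Let $f_{i+1}=f'$ be the map \eqref{eq:glued}. Its restrictions belong to $\Hscr(E_i,Y)$ and to $\Hscr(L',Y)$.

It remains to show that $f_{i+1}$ is approximable on $Q=E_{i+1}\cap B_1$ for every compact $\Ocal(X)$-convex set $B_1\supset B$. Near each of its points, $Q$ is contained in $L'$ or in $E_i$. By Theorem \ref{th:Poletsky}, the graph of $f_{i+1}|_Q$ has a Stein neighborhood. Let $\iota$ embed this neighborhood properly in some $\C^N$, and put $F(x)=\iota(x,f_{i+1}(x))$ for $x\in Q$.

By the Oka--Weil theorem there are $F_1,F_2\in\Ocal(X)^N$ which approximate $F$ on $L'$ and on $E_i\cap B_1$ respectively. Their difference is small on $L$, so \eqref{eq:fusion} gives $F_1-F_2=g+h$ with $g$ small on $L'$ and $h$ small on $E_i$. Then $F_1-g=F_2+h$ approximates $F$ on all of $Q$. Compose this map with a holomorphic retraction onto the image of $\iota$ \cite[Theorem 3.3.3]{Fbook}, then with $\iota^{-1}$ and the projection to $Y$. The result is holomorphic near $Q$ and approximates $f_{i+1}$ on $Q$.
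\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Assume (b). Then $E$ has bounded exhaustion hulls, so it has a basis of Stein neighborhoods by Lemma \ref{lem:hulls}. A function in $\Ocal(E)$ agrees near $E$ with a continuous function on $X$. Theorem \ref{th:maps} (I) with $Y=G=\C$ now gives (a).

Conversely, assume (a). Then Lemma \ref{lem:fusion} applies to $\Ocal(U)$ for every open set $U\supset E$. For a point $p\in X$, an embedding of $X$ in $\C^N$ provides functions $z_1,\dots,z_N\in\Ocal(X)$ whose only common zero is $p$ and whose differentials span $T_p^*X$.

\smallskip\noindent{\em Step 1: $E$ has bounded exhaustion hulls.}
Let $U$ be a Stein neighborhood of $E$ and $p\notin U$. By Cartan's Theorem B there are $u_j\in\Ocal(U)$ with
\begin{equation}\label{eq:Bezout}
 \textstyle\sum_jz_ju_j=1\quad\text{on }U.
\end{equation}
If $g_j\in\Ocal(X)$ approximates $u_j$ on $E$, then $1-\sum z_jg_j$ equals $1$ at $p$ and is small on a given compact subset of $E$. Hence $p\notin\wh E$. As $U$ may be chosen to miss any given point outside $E$, we get $\wh E=E$.

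Now let $K$ be compact, and let $L\subset U$ be the compact set given by Lemma \ref{lem:fusion}. We claim that
\begin{equation}\label{eq:inclusion}
 \wh{E\cup K}\subset U\cup\wh{K\cup L}.
\end{equation}
Take a point $p$ outside the right hand side, and choose $v\in\Ocal(X)$ with $v(p)=1$ and $\|v\|_{K\cup L}<1$. With $u_j$ as in \eqref{eq:Bezout}, the lemma gives
\[
 v^mu_j=g_{j,m}+h_{j,m},\qquad \|g_{j,m}\|_K+\|h_{j,m}\|_E\to0\quad(m\to\infty).
\]
The functions $F_m=v^m-\sum_jz_jg_{j,m}\in\Ocal(X)$ equal $1$ at $p$ and tend to $0$ uniformly on $K$. On $E$ we have $F_m=\sum_jz_jh_{j,m}$, which tends to $0$ uniformly on compacts. So $p\notin\wh{E\cup K}$, proving \eqref{eq:inclusion}.

Suppose that $\wh{E\cup K}\setminus E$ contains a sequence which leaves every compact set. Then we can choose $U$ to miss this sequence, contradicting \eqref{eq:inclusion}.

\smallskip\noindent{\em Step 2: $\wt{E\cup K}=\wh{E\cup K}$ for every compact $K$.}
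Let $p\notin\wh{E\cup K}$. By Lemma \ref{lem:hulls}, $\wh{E\cup K}$ has an open neighborhood $U$ which misses $p$ and contains the hulls of all its compact subsets. Apply Lemma \ref{lem:fusion} to $\Ocal(U)$ and $K\cup\{p\}$, obtaining $L\subset U$. Since $p\notin\wh{K\cup L}$, there is $v\in\Ocal(X)$ with $v(p)=1$ and $\|v\|_{K\cup L}<1$. The lemma gives $g_m\in\Ocal(X)$ such that $g_m\to0$ on $K\cup\{p\}$ and $\|v^m-g_m\|_E\to0$. The functions $v^m-g_m$ tend to $1$ at $p$ and to $0$ uniformly on $E\cup K$. Hence $p\notin\wt{E\cup K}$.

Steps 1 and 2 give (b1), (b2), and the last assertion of the theorem.

\smallskip\noindent{\em Step 3: condition {\rm (b3)}.}
Adding a point to a compact $\Ocal(X)$-convex set preserves convexity. So Step 2 gives $\wt{E\cup\{q\}}=E\cup\{q\}$ for every $q\in X$, and hence $\Bscr(E)$ separates the points of $X\setminus E$.

Let $p\notin E$, and take $U\supset E$ as in Lemma \ref{lem:hulls} (ii) with $p\notin U$. Apply Lemma \ref{lem:fusion} to a compact neighborhood $K$ of $p$, and choose $v\in\Ocal(X)$ with $v(p)=1$ and $\|v\|_L<1$. We get $g_{j,m}\in\Ocal(X)$ which tend to $0$ on $K$ and satisfy $v^mz_j-g_{j,m}\in\Bscr(E)$. The differential of the last function at $p$ is $dz_j(p)-dg_{j,m}(p)$, which tends to $dz_j(p)$. For large $m$ these differentials span $T_p^*X$.
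\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:RS}]
The set $E$ satisfies (a), so it has bounded exhaustion hulls. Every compact subset of $E$ lies in a compact set $L\subset E$ without holes. By the Bishop--Mergelyan theorem and \cite[Theorem 1.4]{F19}, a map of class $\Ascr$ from such $L$ to any complex manifold is a uniform limit of maps holomorphic near $L$. Hence Theorem \ref{th:maps} (II) applies.
\end{proof}

\section{Arakelian's theorem on convex sets}

In this section $E\subsetneq\C^n$ is closed and convex, with nonempty interior. We denote by $\B_R$ the open ball of radius $R$ about the origin, and we may assume that $\overline\B_1\subset E$. Note that $\wh E=E$.

\begin{lemma}\label{lem:lines}
If $E$ has bounded exhaustion hulls, then there are linearly independent complex linear forms $\ell_1,\dots,\ell_n$ whose real parts are bounded below on $E$.
\end{lemma}

\begin{proof}
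Otherwise, all forms with real part bounded below on $E$ vanish on some vector $v\ne0$. Since $E$ is an intersection of half-spaces, $E+\C v=E$. Pick $x\in bE$ and put $M=|x|\ge1$. For large $R$ consider the holomorphic map
\[
 \zeta\longmapsto(1+\zeta^{-2}-MR^{-2})\,x+\zeta v,\qquad \Re\zeta\ge0,\quad 2\le|\zeta|\le R.
\]
On the imaginary axis the coefficient of $x$ lies in $[0,1]$, so the image lies in $E$. On the arc $|\zeta|=R$ the first term equals $(1-s)x+sy$ with $s=MR^{-2}$ and $|y|=1$, so the image again lies in $E$. The arc $|\zeta|=2$ is mapped into a compact set $K$ independent of $R$. By the maximum principle, the whole image lies in $\wh{E\cup K}$.

At $\zeta=R/(2\sqrt M)$ the coefficient of $x$ exceeds $1$, so the image point is not in $E$. These points tend to infinity with $R$, a contradiction.
\end{proof}

Assume now that $E$ has bounded exhaustion hulls. Put $E_0=E$ and $E_i=\wh{E\cup\overline\B_i}$ for $i\ge1$. For $0<t<1$ and $|y|\le1$, the automorphism $z\mapsto tz+(1-t)y$ maps $E\cup\overline\B_i$ into itself, and hence maps $E_i$ into itself. Therefore
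\begin{equation}\label{eq:thick}
 E_i+\B_{1/t-1}\subset t^{-1}\mathring E_i.
\end{equation}

\begin{lemma}\label{lem:dbar}
Let $S\subset\C^n$ be compact, and let $U$ be an open set containing $E_i\cap S$. There are a constant $C$ and an open set $\Omega\supset E_i$ with $\Omega\cap S\subset U$ such that the following holds. If $\omega$ is a bounded smooth $\dibar$-closed $(0,1)$-form on $U$ vanishing outside $S$, extended by zero to $\Omega$, then $\dibar u=\omega$ has a smooth solution on $\Omega$ with $\|u\|_{E_i}\le C\|\omega\|_U$.
\end{lemma}

\begin{proof}
Take $\Omega=t^{-1}\mathring E_i$ with $t<1$ so close to $1$ that $\Omega\cap S\subset U$. The sets $E_i\cap\overline\B_R$ are polynomially convex, so their interiors are pseudoconvex. Hence so is $\Omega$. The set $E_i$ lies in the convex hull of $E\cup\overline\B_i$, so $\Re\ell_j>1-M$ on $\Omega$ for some $M$ and all $j$. Thus
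\[
 \varphi=\sum_{j=1}^n|\ell_j+M|^{-2}
\]
is bounded and strongly plurisubharmonic on $\Omega$, and its Levi form has a positive lower bound on $\Omega\cap S$. H\"ormander's theorem \cite[Lemma 4.4.1]{Hormander} with the weight $\varphi$ gives a solution with $\|u\|_{L^2(\Omega)}\le C\|\omega\|_U$. By \eqref{eq:thick}, $\Omega$ contains a ball of fixed radius about each point of $E_i$. The interior estimate for $\dibar$ on these balls gives the bound on $E_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:convex}]
{\em Part {\rm (ii)}.} Given a compact set $K$, apply Lemma \ref{lem:fusion} to $\Ascr(E)$, obtaining a compact set $L\subset E$. Let $p\notin E\cup\wh{K\cup L}$. By convexity there is a complex affine function $\ell$ with $\ell(p)=0$ and no zeros on $E$. Choose a polynomial $v$ with $v(p)=1$ and $\|v\|_{K\cup L}<1$. Then $v^m/\ell=g_m+h_m$ with $g_m$ entire and $\|g_m\|_K+\|h_m\|_E\to0$. The functions $v^m-\ell g_m$ equal $1$ at $p$ and tend to $0$ on compacts in $E\cup K$. So $\wh{E\cup K}\setminus E$ lies in the compact set $\wh{K\cup L}$.

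\smallskip\noindent{\em Part {\rm (i)}.} Necessity follows from Theorem \ref{th:main}. Assume that $E$ has bounded exhaustion hulls. By Lemma \ref{lem:hulls} it has a basis of Stein neighborhoods. To prove (a), it suffices to approximate each $f\in\Ocal(E_i)$ uniformly on $E_i$ by functions in $\Ocal(E_{i+1})$. Iteration with summable errors then yields an entire function.

Choose $R$ with $E_{i+1}\setminus E\subset\B_R$. Put
\[
 S_0=\{R+1\le|z|\le R+2\},\qquad Q=E_i\cap\overline\B_{R+2}.
\]
Let $\chi\colon\C^n\to[0,1]$ be smooth, equal to $1$ near $\overline\B_{R+1}$, and supported in $\B_{R+2}$. Since $Q$ is polynomially convex, $f$ is a uniform limit of polynomials $P$ on a fixed neighborhood $U$ of $Q$. The function
\[
 F=\chi P+(1-\chi)f
\]
is defined near $E_{i+1}$, and $\dibar F=\omega:=(P-f)\dibar\chi$. We have $E_{i+1}\cap S_0\subset Q\subset U$. Lemma \ref{lem:dbar} gives a solution of $\dibar u=\omega$ near $E_{i+1}$ with $\|u\|_{E_{i+1}}\le C\|P-f\|_U$. Then $F-u\in\Ocal(E_{i+1})$ approximates $f$ on $E_i$.

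\smallskip\noindent{\em Part {\rm (iii)}.} We first treat functions. As before, it suffices to approximate $f\in\Ascr(E_i)$ uniformly on $E_i$ by functions in $\Ascr(E_{i+1})$. We keep the notation $R,S_0,Q,\chi$. By \eqref{eq:thick}, the functions $f(tz)$ with $t<1$ are holomorphic near $Q$, and they converge to $f$ on $Q$ as $t\to1$. So $f$ is a uniform limit on $Q$ of polynomials $P$. Define $F$ and $\omega$ as above; they are now continuous on $E_{i+1}$.

Choose a smooth function $\phi$ which is supported in $\{R<|z|<R+3\}$ and equals $1$ near $S_0$. Choose a smooth compactly supported $\theta\ge0$ which vanishes near $S_0$ and is positive on $S=\supp\,d\phi$. Let $\rho$ be a $\Cscr^2$ defining function for $E$ which is strongly plurisubharmonic near $bE\cap\overline\B_{R+5}$. For small $\tau>0$, round off the corners of $\{\rho<\tau\theta\}\cap\B_{R+4}$ by a regularized maximum. This is possible because the outer normals of both boundary pieces have positive radial component. We obtain a bounded strongly pseudoconvex domain $D$ with $\Cscr^2$ boundary such that
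\[
 D\cap\B_{R+3}=\{\rho<\tau\theta\}\cap\B_{R+3}.
\]
Thus $\overline D$ agrees with $E$ near $S_0$, it contains $E_{i+1}\cap\supp\,\phi$, and $E_{i+1}\cap S\subset D$. None of these choices depends on $P$.

The form $\omega$ extends by zero to a continuous $\dibar$-closed form on $\overline D$. By Henkin's theorem \cite[Theorem 2.3.5]{HL}, there is $u_1\in\Cscr(\overline D)$ with
\[
 \dibar u_1=\omega,\qquad \|u_1\|_{\overline D}\le C\|P-f\|_Q.
\]
The function $u_1$ is holomorphic in $D\setminus S_0$, so $-u_1\dibar\phi$ is a smooth closed form on $D$ vanishing outside $S$. Lemma \ref{lem:dbar} with $U=D$ gives $u_2$ near $E_{i+1}$ with
\[
 \dibar u_2=-u_1\dibar\phi,\qquad \|u_2\|_{E_{i+1}}\le C'\|P-f\|_Q.
\]
Then $F-\phi u_1-u_2$ belongs to $\Ascr(E_{i+1})$ and approximates $f$ on $E_i$. This proves (iii) for functions.

Now let $f\colon E\to Y$ be continuous and holomorphic in $\mathring E$. It extends continuously to $\C^n$, since $E$ is a retract of $\C^n$. The maps $f(tz)$ show that $f\in\Hscr(E,Y)$. Theorem \ref{th:maps} (II) completes the proof.
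\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
Let $q$ be a convex, strongly plurisubharmonic real quadratic form on $\C^{n-1}$, and put
\[
 E=\{(z',z_n):\Re z_n\ge q(z')\}.
\]
This includes the Siegel half-space and the tube over a paraboloid. We claim that $E$ has bounded exhaustion hulls, so that Arakelian's theorem holds on $E$.

The function $\rho=e^{q(z')-\Re z_n}-1$ is strongly plurisubharmonic on $\C^n$. Let $\theta\ge0$ be smooth and compactly supported, with $\theta(0)>0$. For small $\tau>0$, the function $\rho-\tau\theta$ is plurisubharmonic. It is $\le0$ on $E$ and on a compact neighborhood $K$ of the origin. Hence $\wh{E\cup K}\setminus E\subset\supp\,\theta$. The dilations $(z',z_n)\mapsto(tz',t^2z_n)$ preserve $E$, and the images of $K$ under them exhaust $\C^n$. This proves the claim.
\end{example}

\begin{example}
The set $E=\{\Re z_2\ge e^{-\Re z_1}\}\subset\C^2$ is also convex and strongly pseudoconvex. For large $R$ consider the map
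\[
 \zeta\longmapsto(\zeta,\,-\zeta^{-2}+4R^{-3}\zeta),\qquad 20\le|\zeta|\le R,\quad|\arg\zeta|\le\pi/3.
\]
On the two radial sides and on the outer arc, the second component has real part at least $|\zeta|^{-2}/2\ge e^{-|\zeta|/2}\ge e^{-\Re\zeta}$. So these parts of the boundary are mapped into $E$. The inner arc is mapped into a compact set $K$ independent of $R$. Taking $\zeta=R/2$, we see that $(R/2,-2R^{-2})\in\wh{E\cup K}\setminus E$. By Theorem \ref{th:convex} (ii), Arakelian's theorem fails on $E$.
\end{example}

\begin{example}\label{ex:cover}
This is a version of the examples in \cite{GH,Scheinberg}. Put
\[
 X=\{(z,w)\in\C^2:w^2=\sin\pi z\},\qquad E=X\cap\{\Re z\ge0\}.
\]
The union of the half-plane $\{\Re z\ge0\}$ with a closed disc about the origin is an Arakelian set in $\C$, and so is the half-plane itself. By Theorem \ref{th:main} these sets equal their uniform hulls. Pulling back functions of $z$, we see that $E$ satisfies (b1) and (b2) in $X$. Using also the functions $z^m(w^2-\sin\pi z)$, $m\ge0$, we see that $E$ satisfies (b1) and (b2) as a subset of $\C^2$.

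On the other hand, let $g\in\Ocal(X)$ be bounded on $E$. Then $(g(z,w)-g(z,-w))^2$ is an entire function of $z$ which is bounded on the right half-plane and vanishes at the positive integers. It therefore vanishes identically. So (b3) fails, both in $X$ and in $\C^2$. Thus (b3) cannot be omitted from Theorem \ref{th:main}, and bounded exhaustion hulls do not suffice for uniform approximation on general closed sets in $\C^2$.
\end{example}

Strong pseudoconvexity enters Theorem \ref{th:convex} (iii) only through the domain $D$ and the sup-norm estimate for $\dibar$ on it. Such estimates can fail on weakly pseudoconvex domains, even of finite type \cite{Du}. We do not know whether (iii) holds for every closed convex set with bounded exhaustion hulls.

\end{document}
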